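\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\gap}{gap}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hM}{\widehat{M}}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\title{The List Complexity of Replicable Reinforcement Learning\\
via Causal Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{list-replicable reinforcement learning}, a learner interacts with an
unknown Markov decision process (MDP) with $S$ states, $A$ actions and horizon
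$H$. With high probability, it must return a near-optimal policy from a short
list that depends only on the MDP. In the \emph{strong} version, the whole
sequence of policies that it executes must also come from a short list. The best
known list sizes with polynomially many episodes are $O(S^2AH^2)$ for the weak
version and $O(S^3AH^3)$ for the strong one, against a lower bound of order $SAH$.

We determine the weak list complexity exactly: for small enough error parameters,
it is $(A-1)(S(H-2)+1)+1$. Our main result is a strongly list-replicable
algorithm that, for every fixed $\gamma>0$, has list size $O(SAH^{1+\gamma})$ and
uses polynomially many episodes. This determines the optimal exponents of all
three parameters. In both algorithms, the number of episodes is logarithmic in
the inverse failure probability, where previous bounds were polynomial. The
algorithms act only on a consistent hash of a short summary of the MDP. The hash
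is evaluated one coordinate at a time, and a coarse version of each prefix of the
summary yields enough exploration to measure the next part precisely.

The same hash gives a $K$-armed bandit algorithm with regret
$\tilde O(K^{3/2}\sqrt T)$ and the optimal list size $K$.
\end{abstract}

\section{Introduction}

\emph{Reinforcement learning} (RL) is the problem of finding a good policy for an
unknown environment by experimenting with it. Its outcomes are hard to reproduce.
Two runs of the same algorithm see different samples and break near-ties
differently, and because exploration is adaptive, they then collect different
data. For standard algorithms, a single environment can thus produce
exponentially many outcomes. We ask how few outcomes an efficient learner can have.

\paragraph{Tabular Reinforcement Learning.}
An episodic MDP has $S$ states, $A$ actions, horizon $H$ and a fixed initial
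state. Rewards lie in $[0,1]$ and are known. Transition probabilities are unknown
and may depend on the step. A \emph{policy} assigns an action to every state and
step. In each episode, the learner executes a policy and observes the trajectory.
Eventually it must return an \emph{$\eps$-optimal} policy, meaning one whose
expected total reward is within $\eps$ of the maximum.

\paragraph{List Replicability.}
Zhang, Chen, Pavan, Vinodchandran, Yang and Wang~\cite{ZCP25} adapted list
replicability~\cite{DPVV23,CMY23} to this setting in two forms. An algorithm is
\emph{weakly $(k,\eps,\delta)$-list replicable} if every MDP has a list of at
most $k$ policies, all $\eps$-optimal, that contains the output with probability
at least $1-\delta$. The \emph{trace} of a run is the sequence of all executed
policies, followed by the output. The algorithm is \emph{strongly
$(k,\eps,\delta)$-list replicable} if every MDP has a list of at most $k$ traces,
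all with $\eps$-optimal outputs, that contains the trace with probability at
least $1-\delta$. Different runs share no randomness.

The strong notion is difficult because of efficiency. A learner that tries all
exponentially many policies need not adapt at all, whereas an efficient one must
use noisy estimates to steer towards remote states.

Zhang et al.\ achieved weak list size $O(S^2AH^2)$ and strong list size
$O(S^3AH^3)$, with $\poly(S,A,H,1/\eps,1/\delta)$ episodes. For small $\eps$ and
$\delta$, they proved that even the weak notion requires
$k\ge SA(H-\lceil\log_A S\rceil-3)/3$. To our knowledge these are the best known
bounds. They leave the two list complexities open by factors of $SH$ and $S^2H^2$.

\subsection{Results}

We close the first gap, and reduce the second to an arbitrarily small power of
$H$. Throughout, $S,A,H\ge2$ and $\eps,\delta\in(0,1)$, and we write
\[
  D_0:=(A-1)\big(S(H-2)+1\big).
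\]

\begin{theorem}[\textbf{\emph{Weak List Replicability}}]\label{thm:weak}
There is a randomized weakly $(D_0+1,\eps,\delta)$-list replicable algorithm that
uses $\poly(S,A,H,1/\eps)\cdot\log(2/\delta)$ episodes and arithmetic operations.
\end{theorem}

Our main result is that controlling the entire trace costs very little more.

\begin{theorem}[\textbf{\emph{Strong List Replicability}}]\label{thm:strong}
For every integer $c\ge1$, there is a deterministic strongly
$(k,\eps,\delta)$-list replicable algorithm with
\[
  k\le 2c\cdot SAH^{1+1/c}
\]
that uses $\poly(S^c,A,H,1/\eps)\cdot\log(2/\delta)$ episodes.
\end{theorem}

A constant $c$ gives list size $O(SAH^{1+\gamma})$ with polynomially many
episodes, for any fixed $\gamma>0$. Taking $c=\lceil\log_2H\rceil$ gives
$O(SAH\log H)$ with quasi-polynomially many. We have not tried to optimize the
degree of the polynomial.

The number of arithmetic operations in Theorem~\ref{thm:strong} obeys the same
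bound, provided that the algorithm is given a table of size
$\poly(S^c,A,H,1/\eps)$ that does not depend on the MDP. Most tables work, and
one can be found by exhaustive search without any episodes, but we know no
efficient deterministic construction. The table only serves to imitate stochastic
policies by deterministic ones, so a learner that may execute stochastic policies
does not need it.

The next theorem shows that the list size in Theorem~\ref{thm:weak} cannot be
lowered even by one. It also applies to strongly list-replicable algorithms, so
Theorem~\ref{thm:strong} is optimal up to a factor $O(cH^{1/c})$ for all $H\ge3$.

\begin{theorem}[\textbf{\emph{Lower Bound}}]\label{thm:lb}
If $\eps<1/(16S^2A)$ and $\delta<1/(D_0+1)$, then no algorithm that halts almost
surely is weakly $(D_0,\eps,\delta)$-list replicable.
\end{theorem}

Our last result is for stochastic $K$-armed bandits with rewards in $[0,1]$,
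where a trace is the sequence of $T$ pulled arms. For regret growing as $\sqrt T$,
Chen, Pavan, Vinodchandran, Wang and Yang~\cite{CPV25} obtained $2^K$ traces with
regret $\tilde O(\sqrt{KT})$, or $O(K/\delta)$ traces with regret
$\tilde O(K^{3/2}\sqrt T/\delta)$. They showed that for small $\delta$, sublinear
regret requires $K$ traces, and attained $K$ traces with regret growing as $T^{2/3}$.

\begin{theorem}[\textbf{\emph{Bandits}}]\label{thm:bandit}
For $K,T\ge2$, there is a deterministic algorithm for which every instance has a
list of at most $K$ traces with the following property. With probability at least
$1-\delta$, the trace is in the list and the regret is
$O\big(K^{3/2}\log T\cdot\sqrt{T\log(KT/\delta)}\big)$.
\end{theorem}

\subsection{Technical Overview}

The algorithms of~\cite{ZCP25} compare estimates against random thresholds, one
for discarding states and another for choosing actions. The numbers of outcomes
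of these comparisons multiply. We pass all decisions through a single hash
function, so that their numbers add up.

\paragraph{Causal Consistent Hashing.}
A \emph{consistent hash}~\cite{CFJ22} maps $\RR^D$ into buckets of bounded
diameter so that every tiny set meets few buckets, in our case $D+1$. Suppose that
the MDP $M$ determines an \emph{ideal vector} $X(M)\in\RR^D$, that the learner
estimates it accurately, and that the learner acts only on the hash of its
estimate. Then at most $D+1$ traces are likely. Since the learner must act before
it has estimated all the coordinates, we need a \emph{causal} hash, whose $i$-th
output depends only on the first $i$ inputs.

It is essential that $X(M)$ depends on $M$ alone. If later coordinates measured
the behavior of earlier \emph{rounded} policies, then different runs would
estimate different numbers, and every run could branch at every step. Our task is
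therefore to design a short vector $X(M)$ that can be measured in order.

\paragraph{Stable Exploration Flows.}
To explore step $t$, we use a \emph{flow}: the average state-action distribution
of policies that aim at the different states of step $t$. Here a circularity
arises. A flow rounded to precision $\tau$ reliably finds only states of
probability well above $\tau$. To hash the next flow, however, we must estimate
it to precision well below $\tau$. Adjusting $\tau$ by a polynomial factor at
each step would cost exponentially many episodes.

Deleting the states of probability below a threshold $\theta$, as
in~\cite{ZCP25}, makes the flow independent of these states, but also makes it
discontinuous in $M$. We therefore average over a window of thresholds. A small
error in the model changes the deleted set for only a small fraction of the
window, so the average is stable and still ignores rare states exactly. Successive
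steps use adjacent windows, and over the whole horizon the threshold at most doubles.

\paragraph{Hashing Only a Suffix.}
Each flow has up to $SAH$ coordinates, so hashing all of them gives $D\approx
SAH^2$. Instead, to reach step $t$, we reuse the policy built for an earlier step
$p(t)$, and hash only the part of the new flow between $p(t)$ and $t$. Each such
splice loses a factor $S$ in the probability of reaching a state. We obtain $p(t)$
by erasing the last nonzero digit of $t$ in base $\lceil H^{1/c}\rceil$. Then every
policy has at most $c$ pieces, and the hashed pieces have total length at most
$cH^{1+1/c}$.

\subsection{Related Work}

\paragraph{Replicability.}
The list complexity of estimating $d$ coin biases is $d+1$~\cite{DPVV23}, and the
corresponding sample complexity was recently determined up to logarithmic
factors~\cite{CBPV26}. A different notion asks that two runs with shared
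randomness agree~\cite{ILPS22}. It was studied for RL
in~\cite{EHKS23,KVYZ23,HLYY25}, and does not by itself give a short list. Hopkins
et al.~\cite{HLYY25} also average an unstable object (a set of under-explored
states) before rounding it.

\paragraph{Geometric Hashing.}
We use the formulation of consistent hashing due to Czumaj, Filtser, Jiang,
Krauthgamer, Vesel\'y and Yang~\cite{CFJ22}, which is an algorithmic form of the
sparse partitions of Jia et al.~\cite{JLN05}. Partitions in which small sets meet
at most $D+1$ buckets appear in~\cite{HK18,CFJ22,VDP22}. Our analysis follows the
argument of the last two papers, which split the buckets into $D+1$ well-separated
classes. Our hash is a variant of the triangular lattice tilings of Vander Woude et
al.~\cite{VDP22} and has the same parameters. We include a proof because we need
causality and a finer count of buckets.

\paragraph{Exploration.}
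Aiming one policy at each state is standard in reward-free RL~\cite{JKSY20}.
Replacing a mixture of policies by a single stochastic policy goes back to Derman
and Strauch~\cite{DS66}. Splitting a prefix according to its digits is a classical
device from data structures~\cite{BS80}.

\section{Preliminaries}

\paragraph{Notation.}
Let $[n]:=\{1,\dots,n\}$, $z^+:=\max(z,0)$ and $N:=SH$. We unroll an MDP into
layers of \emph{nodes}. Layer $L_0$ consists of the initial state, and
$L_h:=[S]\times\{h\}$ for $1\le h\le H-1$. We write $L_{<t}$ and $L_{\le t}$ for
unions of layers. Transitions leave only the nodes of $V:=L_{\le H-2}$. Note that
$D_0=(A-1)|V|$.

A \emph{model} $M$ assigns to each $v\in V$ and $a\in[A]$ a nonnegative vector
$P(\cdot\mid v,a)$ on the next layer, of total mass at most $1$. With the missing
probability, the episode ends. An MDP is a model in which no mass is missing. For
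$W\subseteq V$, the model $M[W]$ is obtained by zeroing all transitions out of
$V\setminus W$.

A \emph{stochastic policy} $\rho$ has an action distribution $\rho(\cdot\mid v)$
at each node. Let $d^\rho_M(v)$ be its probability of visiting $v$, and let
\[
  d^\rho_M(v,a):=d^\rho_M(v)\,\rho(a\mid v),\qquad
  d^*_M(v):=\max_\rho d^\rho_M(v).
\]
The maximum is attained by a deterministic policy. Let $Q_M(v,a)$ be the optimal
expected reward from $v$ onwards when the first action is $a$, and let
$\gap_M(v,a):=\max_bQ_M(v,b)-Q_M(v,a)$. Two models, or two stochastic policies,
are \emph{$\eta$-close} if all corresponding probability vectors are within
$\ell_1$ distance $\eta$. The following standard facts are proved by induction on
the layers.

\begin{fact}\label{fact:mdp}
The following hold for any rewards in $[0,1]$.
\begin{enumerate}
\item The value of $\rho$ in $M$ is below the optimum by exactly
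$\sum_{v,a}d^\rho_M(v,a)\gap_M(v,a)$.
\item If $M,M'$ are $\eta$-close and $\rho,\rho'$ are $\zeta$-close, then
$\sum_{v\in L_h,\,a}|d^\rho_M(v,a)-d^{\rho'}_{M'}(v,a)|\le H(\eta+\zeta)$ for all
$h$. The same holds from any other common starting point. In particular, optimal
probabilities of reaching a node differ by at most $H\eta$, and
$\|Q_M-Q_{M'}\|_\infty\le H^2\eta$.
\end{enumerate}
\end{fact}

\paragraph{Imitating Stochastic Policies.}
The next lemma is a sampling argument in the style of Newman~\cite{New91}. Its
proof is in Appendix~\ref{app:table}.

\begin{lemma}\label{lem:table}
For $\xi,\delta'\in(0,1)$, there are integers $G\le\poly(S,A,H,1/\xi)$ and
$\ell\le\poly(S,A,H,1/\xi)\cdot\log(2/\delta')$, and an efficient rule that turns
a table $\omega\in[G]^{\ell\times H}$ and a stochastic policy $\rho$ into
deterministic policies $\pi^{\rho,1},\dots,\pi^{\rho,\ell}$, such that the
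following holds. With probability at least $1-\delta'$, a uniformly random table
is \emph{good}, meaning that
\[
  \frac1\ell\sum_{j=1}^\ell d^{\pi^{\rho,j}}_M(z)\ \ge\ d^\rho_M(z)-\xi
  \qquad\text{for all $M$, $\rho$ and $z$.}
\]
\end{lemma}

\section{Causal Consistent Hashing}

All diameters in this section are in the $\ell_\infty$ norm.

\begin{definition}[Consistent Hashing~\cite{CFJ22}]
A map $\varphi:\RR^D\to\RR^D$ is a \emph{$(\Gamma,\Lambda)$-hash} if each of its
fibers has diameter at most $1$, and each set of diameter at most $1/\Gamma$ has
at most $\Lambda$ images.
\end{definition}

We call $\varphi$ \emph{causal} if $\varphi(x)_i$ depends only on $x_1,\dots,x_i$.
An algorithm can then \emph{feed} numbers to $\varphi$ one at a time, and receive
each hash value immediately. The next theorem gives a causal $(D,D+1)$-hash.

\begin{theorem}\label{thm:hash}
There is a causal map $\varphi:\RR^D\to\RR^D$, computable with $O(1)$ arithmetic
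operations per coordinate, with the following properties.
\begin{enumerate}
\item $x_i-1<\varphi(x)_i\le x_i$ for all $x$ and $i$.
\item If $Y\subseteq\RR^D$ has diameter at most $1/D$, and at most $k$ coordinates
are nonconstant on $Y$, then $|\varphi(Y)|\le k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma_0:=0$, and let $\sigma_i$ be the largest integer with
$\sigma_i\le ix_i$ and $\sigma_i\equiv\sigma_{i-1}\pmod i$. Set
$\varphi(x)_i:=\sigma_i/i$. Causality and (a) are immediate.

Call $\sigma_i\bmod(i+1)$ the \emph{color} after step $i$. We claim that on $Y$,
this color determines $\sigma_1,\dots,\sigma_i$. Indeed, for $x,x'\in Y$ and
$i\ge1$, part (a) gives
\[
  |\sigma_i-\sigma_i'|<i+i/D\le i+1 .
\]
So equal colors after step $i$ imply $\sigma_i=\sigma'_i$. This in turn implies
$\sigma_{i-1}\equiv\sigma'_{i-1}\pmod i$, that is, equal colors after step $i-1$.
The claim follows by induction.

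Now count the distinct prefixes $(\sigma_1,\dots,\sigma_i)$ on $Y$, starting with
one empty prefix. The integer $\sigma_i$ is determined by $\lfloor ix_i\rfloor$ and
the color after step $i-1$. If $x_i$ is constant on $Y$, the count does not grow.
Otherwise, since $i/D\le1$, the values of $\lfloor ix_i\rfloor$ on $Y$ lie in
$\{j-1,j\}$ for some integer $j$. These two values give different $\sigma_i$ only
for the color $j\bmod i$. By the claim, at most one prefix has this color, so the
count grows by at most one.
\end{proof}

\section{Stable Exploration Flows}\label{sec:flows}

This section defines the quantities that guide exploration. Fix parameters
$0<\tau\le\theta_0\le1/2$ and an integer $m\ge1$, and let
\begin{equation}\label{eq:eta}
  \eta:=\frac{\tau}{3AH^2m},\qquad g:=\frac{\theta_0}{Hm},\qquad
  \theta_t:=\theta_0\Big(1+\frac tH\Big),\qquad
  J_t:=\{\theta_{t-1}+jg: j\in[m]\}.
\end{equation}
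Thus $J_t\subseteq(\theta_{t-1},\theta_t]$ and $H\eta\le g$.

\paragraph{Truncation.}
We use the truncation of Zhang et al.~\cite{ZCP25}. For a model $M$ and $\theta>0$,
define the \emph{core} $U_\theta(M)\subseteq V$ and the truncated model
$M_\theta:=M[U_\theta(M)]$ by
\[
  v\in U_\theta(M)\iff d^*_{M_\theta}(v)\ge\theta .
\]
This is a valid recursion, because $d^*_{M_\theta}(v)$ depends only on the part of
the core in earlier layers.

\begin{lemma}\label{lem:core}
The cores have the following properties.
\begin{enumerate}
\item If $M,M'$ are $\zeta$-close and $\theta'\ge\theta+H\zeta$, then
$U_{\theta'}(M)\subseteq U_\theta(M')$. In particular, $U_\theta(M)$ shrinks as
$\theta$ grows.
\item In $M$, every policy visits $V\setminus U_\theta(M)$ with probability at
most $N\theta$.
\item If $W\supseteq U_\theta(M)\cap L_{<t}$, then $(M[W])_\theta$ and $M_\theta$
have the same transitions out of $L_{<t}$.
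\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $U:=U_{\theta'}(M)$ and $U':=U_\theta(M')$, and assume inductively
that $U\cap L_{<h}\subseteq U'$. By Fact~\ref{fact:mdp}(b), each $v\in U\cap L_h$
satisfies
\[
  d^*_{M'[U']}(v)\ge d^*_{M'[U]}(v)\ge d^*_{M[U]}(v)-H\zeta\ge\theta .
\]

For (b), the probability that a given $v\in V\setminus U_\theta(M)$ is the first
such node on the trajectory is at most $d^*_{M_\theta}(v)<\theta$.

For (c), suppose that the two truncated models have the same transitions out of
$L_{<h}$, where $h<t$. Then their cores agree on $L_h$. This common set lies in
$W$, so the transitions out of $L_h$ agree too.
\end{proof}

\paragraph{The Flows.}
Let $1\le t\le H-2$, $\theta\in J_t$ and $z\in L_t$. For $v\in L_{<t}$, let
$Q_{\theta,z}(v,a)$ be the optimal probability of reaching $z$ in $M_\theta$ after
playing $a$ at $v$. Define a stochastic policy on $L_{<t}$ by
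\begin{equation}\label{eq:soft}
  \rho_{\theta,z}(a\mid v)\ \propto\
  \Big(Q_{\theta,z}(v,a)-\max_bQ_{\theta,z}(v,b)+\tau\Big)^+ .
\end{equation}
The weights on the right sum to at least $\tau$. The \emph{flow} for layer $t$ is
\[
  \mu^M_t(v,a):=\frac1{mS}\sum_{\theta\in J_t}\sum_{z\in L_t}
  d^{\rho_{\theta,z}}_{M_\theta}(v,a)\qquad(v\in L_{<t},\ a\in[A]).
\]
For $v\in L_{\le t}$, let $\mu^M_t(v)$ be the same average of
$d^{\rho_{\theta,z}}_{M_\theta}(v)$. We first show that the flow is feasible and
reaches all of layer $t$ nearly as well as possible, up to a factor $S$.

\begin{lemma}\label{lem:flow}
The flow $\mu=\mu_t^M$ satisfies the following.
\begin{enumerate}
\item $\mu(v')\le\sum_{v\in L_h,\,a}\mu(v,a)P(v'\mid v,a)$ for all $h<t$ and
$v'\in L_{h+1}$, where $P$ denotes the transitions of $M$.
\item $\mu(v)\le d^*_{M_{\theta_p}}(v)$ for all $p<t$ and $v\in L_p$.
\item $S\mu(z)\ge d^*_{M_{\theta_t}}(z)-H\tau$ for all $z\in L_t$.
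\end{enumerate}
\end{lemma}

\begin{proof}
Every term of the average satisfies (a), because the transitions of $M_\theta$ are
at most those of $M$. Every term satisfies (b), because $\theta\ge\theta_p$ and
cores shrink. For (c), apply Fact~\ref{fact:mdp}(a) in $M_\theta$, with reward $1$
at $z$ and $0$ elsewhere. The policy $\rho_{\theta,z}$ plays only actions of gap
below $\tau$, so
\[
  d^{\rho_{\theta,z}}_{M_\theta}(z)\ge d^*_{M_\theta}(z)-H\tau
  \ge d^*_{M_{\theta_t}}(z)-H\tau .
\]
The terms with target $z$ have total weight $1/S$ in the average.
\end{proof}

The next lemma resolves the circularity described in the overview. It needs
accurate transitions only on a core whose threshold is at least $\theta_0$, yet its
error can be made far smaller than $\theta_0$ and $\tau$ by increasing $m$.

\begin{lemma}[Stability]\label{lem:stable}
Suppose that $W\supseteq U_{\theta_{t-1}}(M)\cap L_{<t}$ and that $\hM$ is
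$\eta$-close to $M[W]$. Then $|\mu^{\hM}_t(v,a)-\mu^M_t(v,a)|\le4N/m$ for all
$v\in L_{<t}$ and $a\in[A]$.
\end{lemma}

\begin{proof}
Let $M':=M[W]$. By Lemma~\ref{lem:core}(a) and (c), the models $M'_\theta$ and
$M_\theta$ have the same transitions out of $L_{<t}$ for every $\theta\in J_t$.
Hence $\mu^M_t=\mu^{M'}_t$, and it suffices to compare $\hM$ with $M'$.

Since $g\ge H\eta$, Lemma~\ref{lem:core}(a) shows that both $U_\theta(\hM)$ and
$U_\theta(M')$ contain $U_{\theta+g}(M')$ and are contained in $U_{\theta-g}(M')$.
Call $\theta\in J_t$ \emph{critical} if these last two sets differ. The cores are
nested and $J_t$ has spacing $g$, so each node lies in their difference for at
most two values of $\theta$. There are thus at most $2N$ critical thresholds, and
they contribute at most $2N/m$ to the error.

For any other $\theta$, the two cores coincide, so $\hM_\theta$ and $M'_\theta$ are
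$\eta$-close. By Fact~\ref{fact:mdp}(b), each weight in~\eqref{eq:soft} differs
between them by at most $2H\eta$. Nonzero nonnegative vectors satisfy
\[
  \Big\|\frac{w}{\|w\|_1}-\frac{w'}{\|w'\|_1}\Big\|_1\le\frac{2\|w-w'\|_1}{\|w\|_1},
\]
so the two versions of $\rho_{\theta,z}$ are $(4AH\eta/\tau)$-close. By
Fact~\ref{fact:mdp}(b) again, the corresponding terms of the average differ by at most
\[
  H\big(\eta+4AH\eta/\tau\big)\le\frac{5AH^2\eta}{\tau}=\frac5{3m}\le\frac{2N}m .
  \qedhere
\]
\end{proof}

\section{List-Replicable Algorithms}

\subsection{Strong List Replicability: Proof of Theorem~\ref{thm:strong}}

\paragraph{The Ideal Vector.}
Let $B:=\lceil H^{1/c}\rceil$. Every integer $1\le t<H$ has at most $c$ digits in
base $B$. Let $p(t)$ be obtained from $t$ by zeroing its least significant nonzero
digit, and let $I_t:=L_{p(t)}\cup\dots\cup L_{t-1}$. If that digit is in position
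$j\in\{0,\dots,c-1\}$, then $B^j$ divides $t$ and $t-p(t)\le(B-1)B^j$. There are
fewer than $H/B^j$ such values of $t$, so
\[
  \sum_{t=1}^{H-2}\big(t-p(t)\big)\le c(B-1)H\le cH^{1+1/c}.
\]
Consequently, $D:=D_0+A\sum_{t=1}^{H-2}|I_t|$ satisfies
\begin{equation}\label{eq:D}
  D+1\le SAH+cSAH^{1+1/c}\le2cSAH^{1+1/c}.
\end{equation}
We use Section~\ref{sec:flows} with the parameters
\[
  \alpha:=\frac{\eps}{4N},\quad \theta_0:=\frac{\alpha}{24HND},\quad
  \tau:=\frac{\theta_0}{16AHS^{2c}},\quad m:=\Big\lceil\frac{8ND}\tau\Big\rceil,\quad
  q:=\frac{\theta_0}{2S^c}.
\]

The output policy is chosen according to the quantities
\[
  x^M(v,a):=d^*_M(v)\cdot\big(Q_M(v,a)-Q_M(v,1)\big).
\]
The factor $d^*_M(v)$ allows us to estimate them even at nodes that are hard to
reach. The \emph{ideal vector} $X(M)\in\RR^D$ consists of the blocks
$(\mu^M_t(v,a)/\tau)_{v\in I_t,\,a\in[A]}$ for $t=1,\dots,H-2$, followed by the
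\emph{final block} $(x^M(v,a)/\alpha)_{v\in V,\,a\ge2}$. Each block is listed in a
fixed order.

\paragraph{The Algorithm.}
Fix a good table from Lemma~\ref{lem:table}, with $\xi=q/2$ and $\delta'=1/2$.
With $\eta$ as in~\eqref{eq:eta}, let
\[
  n:=\big\lceil(S/\eta)^2\ln(4NAS/\delta)\big\rceil,\qquad
  r:=\big\lceil16n/(q\ell)\big\rceil .
\]
Algorithm~\ref{alg:main} uses a single copy of the hash of Theorem~\ref{thm:hash}
for the entire run.

\begin{algorithm}[ht]
\caption{Strongly list-replicable RL}\label{alg:main}
\begin{algorithmic}[1]
\State let $W\gets\emptyset$, let $\hM$ have all transitions zero, and let $\rho_0$
be the empty policy
\For{round $t=0,\dots,H-2$}
  \If{$t\ge1$}
    \State feed $\mu^{\hM}_t(v,a)/\tau$ for $v\in I_t$, $a\in[A]$, and receive hash
    values $y_t(v,a)$
    \State let $\rho_t\gets\rho_{p(t)}$ on $L_{<p(t)}$, and let
    $\rho_t(a\mid v)\propto y_t(v,a)+2$ for $v\in I_t$ \label{line:rho}
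  \EndIf
  \For{$j\in[\ell]$ and $a\in[A]$}
    \State run $r$ episodes that follow $\pi^{\rho_t,j}$ on $L_{<t}$ and play $a$
    everywhere else
  \EndFor
  \For{each $z\in L_t$ at which every action was played at least $n$ times in this round}
    \State add $z$ to $W$
    \State for each $a$, estimate $P(\cdot\mid z,a)$ in $\hM$ from this round's
    first $n$ samples of $(z,a)$
  \EndFor
\EndFor
\State feed $x^{\hM}(v,a)/\alpha$ for $v\in V$, $a\ge2$, and receive hash values
$y(v,a)$; set $y(v,1)\gets0$ \label{line:final}
\State \Return the policy maximizing $y(v,\cdot)$ on $V$ and the reward on $L_{H-1}$
\end{algorithmic}
\end{algorithm}

Estimates are empirical frequencies, and ties go to the smallest action. The
weights in line~\ref{line:rho} are positive by Theorem~\ref{thm:hash}(a), since
flows are nonnegative. The algorithm runs at most $HA\ell r$ episodes, which is
within the claimed bound, and it computes all flows by dynamic programming.

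\paragraph{Analysis.}
Let $M$ be the true MDP. We need two lemmas, which are proved in
Section~\ref{sec:lemmas}.

\begin{lemma}[Coverage]\label{lem:cover}
Suppose that every number fed in rounds $1,\dots,t$ is within $1/2$ of the
corresponding coordinate of $X(M)$. Then $d^{\rho_t}_M(z)\ge q$ for all
$z\in U_{\theta_t}(M)\cap L_t$.
\end{lemma}

\begin{lemma}[Final Block]\label{lem:final}
Suppose that in line~\ref{line:final} we have $W\supseteq U_{2\theta_0}(M)$, and
that $\hM$ is $\eta$-close to $M[W]$. Then
$\|x^{\hM}-x^M\|_\infty\le\alpha/(2D)$, and the output is $\eps$-optimal.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For each $t$, $z\in L_t$ and $a$, draw in advance the independent samples that
will be returned at $(z,a)$ during round $t$. Apply Hoeffding's inequality with
error $\eta/S$ to each of the at most $NAS$ transition probabilities. With
probability at least $1-\delta/2$, the first $n$ samples of every pair give an
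estimate with $\ell_1$ error at most $\eta$. In that event, $\hM$ is $\eta$-close
to $M[W]$ at the end of every round.

Let $\mathcal E_t$ be the event that at the end of every round $h\le t$,
\[
  W\supseteq U_{\theta_h}(M)\cap L_{\le h}\qquad\text{and}\qquad
  \hM\text{ is $\eta$-close to }M[W].
\]
The event $\mathcal E_{-1}$ is vacuous. Condition on a history of the rounds before
$t$ that satisfies $\mathcal E_{t-1}$. By Lemma~\ref{lem:stable}, every number fed
in rounds $1,\dots,t$ is within
\[
  \frac{4N}{m\tau}\le\frac1{2D}
\]
of its ideal value. By Lemmas~\ref{lem:cover} and~\ref{lem:table}, each pair $(z,a)$
with $z\in U_{\theta_t}(M)\cap L_t$ is then played at least $r\ell q/2\ge8n$ times
in expectation during round $t$. The episodes of the round are independent. By a
Chernoff bound, the pair is played fewer than $n$ times with probability at most
$e^{-n}$. The nodes of $U_{\theta_t}(M)$ in earlier layers are already in $W$,
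because cores shrink. Summing over all rounds and pairs,
\[
  \Pr[\mathcal E_{H-2}]\ge1-\delta/2-NAe^{-n}\ge1-3\delta/4 .
\]

On $\mathcal E_{H-2}$, Lemma~\ref{lem:final} applies, since
$\theta_{H-2}\le2\theta_0$. So the output is $\eps$-optimal, and the vector of all
fed numbers lies in
\[
  Y(M):=\{X'\in\RR^D:\|X'-X(M)\|_\infty\le1/(2D)\}.
\]
Every executed policy, and the output, is a fixed function of the hash of this
vector. The set $Y(M)$ depends only on $M$, and $|\varphi(Y(M))|\le D+1$ by
Theorem~\ref{thm:hash}(b). Thus at most $D+1$ traces occur on $\mathcal E_{H-2}$,
and~\eqref{eq:D} completes the proof.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:cover} and~\ref{lem:final}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\beta_0:=0$ and $\beta_k:=S^2\beta_{k-1}+4AHS^2\tau$. We show by induction on
$k$ that if $t$ has $k$ nonzero digits, then
\begin{equation}\label{eq:cover}
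  S^k\,d^{\rho_t}_M(z)\ \ge\ d^*_{M_{\theta_t}}(z)-\beta_k\qquad\text{for all }z\in L_t .
\end{equation}
This suffices. Indeed, $k\le c$ and $\beta_c\le8AHS^{2c}\tau=\theta_0/2$, while
$d^*_{M_{\theta_t}}(z)\ge\theta_0$ for $z\in U_{\theta_t}(M)$.

If $k=0$, then $t=0$ and both sides of~\eqref{eq:cover} equal $1$. For $k\ge1$,
write $p:=p(t)$, $\mu:=\mu^M_t$ and $\nu(v):=S^{k-1}d^{\rho_t}_M(v)$. We track the
deficit of $\nu$ relative to the flow,
\[
  e_h:=\sum_{v\in L_h}\big(\mu(v)-\nu(v)\big)^+\qquad(p\le h\le t).
\]
The policies $\rho_t$ and $\rho_p$ agree before layer $p$, and $p$ has $k-1$ nonzero
digits. The induction hypothesis and Lemma~\ref{lem:flow}(b) therefore give
$e_p\le S\beta_{k-1}$.

Next consider $v\in I_t$. By the assumption and Theorem~\ref{thm:hash}(a),
\[
  \mu(v,a)\le\tau\big(y_t(v,a)+2\big)\le\mu(v,a)+3\tau .
\]
Hence $\rho_t(a\mid v)\ge\mu(v,a)/(\mu(v)+3A\tau)$, and
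\[
  \sum_a\big(\mu(v,a)-\mu(v)\rho_t(a\mid v)\big)^+
  \le\mu(v)\cdot\frac{3A\tau}{\mu(v)+3A\tau}\le3A\tau .
\]
We have $\nu(v')=\sum_{v\in L_h,\,a}\nu(v)\rho_t(a\mid v)P(v'\mid v,a)$ for
$v'\in L_{h+1}$. Subtract this from Lemma~\ref{lem:flow}(a), take positive parts
and sum over $v'$. For $p\le h<t$, this gives
\[
  e_{h+1}\le\sum_{v\in L_h,\,a}\big(\mu(v,a)-\nu(v)\rho_t(a\mid v)\big)^+
  \le3SA\tau+e_h .
\]
Thus $e_t\le S\beta_{k-1}+3AHS\tau$. Finally, by Lemma~\ref{lem:flow}(c),
\[
  S\nu(z)\ge S\mu(z)-Se_t
  \ge d^*_{M_{\theta_t}}(z)-H\tau-S^2\beta_{k-1}-3AHS^2\tau
  \ge d^*_{M_{\theta_t}}(z)-\beta_k ,
\]
which is~\eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:final}]
Let $M':=M[W]$. By Lemma~\ref{lem:core}(b), every policy visits $V\setminus W$ in
$M$ with probability at most $2N\theta_0$. Hence
$0\le d^*_M(v)-d^*_{M'}(v)\le2N\theta_0$.

Now consider the policy that maximizes the probability of reaching $v$ in $M$, plays
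$a$ there, and continues optimally for $M$. Its continuation from $(v,a)$ earns the
same reward in $M'$ unless it visits $V\setminus W$, in which case it loses at most
$H$. Therefore
\[
  0\le d^*_M(v)\big(Q_M(v,a)-Q_{M'}(v,a)\big)\le2HN\theta_0 .
\]
As $Q$-values lie in $[0,H]$, the product $d^*(v)Q(v,a)$ changes by at most
$4HN\theta_0$ from $M$ to $M'$. By Fact~\ref{fact:mdp}(b), it changes by at most
$2H^2\eta\le2HN\theta_0$ from $M'$ to $\hM$. Each $x(v,a)$ is a difference of two
such products, so
\[
  \|x^{\hM}-x^M\|_\infty\le12HN\theta_0=\alpha/(2D).
\]

Together with Theorem~\ref{thm:hash}(a), this gives
$|\alpha y(v,a)-x^M(v,a)|\le2\alpha$ for all $v\in V$ and $a\in[A]$. The output
$\pi$ thus satisfies
\[
  d^*_M(v)\gap_M(v,\pi(v))=\max_ax^M(v,a)-x^M(v,\pi(v))\le4\alpha\qquad(v\in V),
\]
and its gaps on $L_{H-1}$ are zero. By Fact~\ref{fact:mdp}(a), its value is within
$4N\alpha=\eps$ of the optimum.
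\end{proof}

\subsection{Weak List Replicability: Proof of Theorem~\ref{thm:weak}}

Run Algorithm~\ref{alg:main} with $c=1$ and two changes. First, draw the table at
random, using Lemma~\ref{lem:table} with $\delta'=\delta/4$. Second, in
line~\ref{line:final}, feed the final block to a fresh hash of dimension $D_0$.

Lemmas~\ref{lem:cover} and~\ref{lem:final} use only part (a) of
Theorem~\ref{thm:hash}, so they remain valid. With probability at least $1-\delta$,
the table is good and $\mathcal E_{H-2}$ holds. The output is then $\eps$-optimal,
and the final block is within $1/(2D)\le1/(2D_0)$ of its ideal value. That value
depends only on $M$, and the output depends only on the hash of the final block. By
Theorem~\ref{thm:hash}(b), at most $D_0+1$ outputs occur. \qed

\subsection{Bandits: Proof of Theorem~\ref{thm:bandit}}

Let $\Delta_i$ be the difference between the best mean and the mean of arm $i$. The
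regret is $\sum_iT_i\Delta_i$, where $T_i$ is the number of pulls of arm $i$. In
this subsection, $D:=K\lceil\log_2T\rceil$. For $1\le u\le\lceil\log_2T\rceil$, let
\[
  \eps_u:=4^{-u},\qquad
  n_u:=\big\lceil32D^2\eps_u^{-2}\ln(2D/\delta)\big\rceil,\qquad
  \psi_u(\Delta):=\min\big\{2,\,(2\Delta/\eps_u-2)^+\big\}.
\]
The function $\psi_u$ is $0$ up to $\eps_u$, and is $2$ from $2\eps_u$ onwards.

\paragraph{The Algorithm.}
Initially all arms are active. In phase $u$, pull each active arm $n_u$ times, in a
fixed order. Let $\widehat\Delta_i$ be the empirical gap of arm $i$ among the active
arms in this phase. For $i=1,\dots,K$, feed $\psi_u(\widehat\Delta_i)$ to the hash if
arm $i$ is active, and feed $2$ otherwise. Deactivate every arm whose hash value is
positive. Stop after $T$ pulls. There are enough phases, since the last one has
$n_u\ge T$.

\paragraph{Analysis.}
By Hoeffding's inequality, with probability at least $1-\delta$, all empirical means
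in every completed phase $u$ have error at most $\eps_u/(8D)$. Assume this event. An
optimal arm then always feeds $0$ and stays active, so every active arm satisfies
\[
  |\widehat\Delta_i-\Delta_i|\le\eps_u/(4D)\le\eps_u/8 .
\]
An arm deactivated in phase $u$ fed a positive number, so
$\Delta_i\ge7\eps_u/8\ge2\eps_{u+1}$. In each later phase $u'$, the value $2$ fed for
it equals $\psi_{u'}(\Delta_i)$.

It follows that coordinate $(u,i)$ of the fed vector always lies in
\[
  \big\{\psi_u(\Delta):|\Delta-\Delta_i|\le\eps_u/(4D)\big\}.
\]
(For phases that are not completed, pad the vector with $\psi_u(\Delta_i)$.) This
set has diameter at most $1/D$. It is a single point unless
$\Delta_i\in[7\eps_u/8,\,17\eps_u/8]$. These intervals are disjoint for different
$u$ and do not contain $0$, so at most $K-1$ coordinates can vary. The trace is a
function of the hash values, and Theorem~\ref{thm:hash}(b) leaves at most $K$ traces.

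An arm that feeds $2$ receives a positive hash value. So an arm is active in phase
$u$ only if $\Delta_i\le17\eps_{u-1}/8\le9\eps_u$, where $\eps_0:=1$. Summing $n_u$
over these phases gives $T_i\Delta_i^2=O(D^2\ln(2D/\delta))$. By Cauchy--Schwarz,
\[
  \sum_iT_i\Delta_i=O\Big(D\sqrt{\ln(2D/\delta)}\Big)\sum_i\sqrt{T_i}
  =O\Big(D\sqrt{KT\ln(2D/\delta)}\Big),
\]
which is the claimed bound. \qed

\section{Lower Bound}

We construct a family of MDPs in which every node of $V$ poses its own choice among
$A$ actions. We then use a topological argument, as is customary for list
replicability~\cite{DPVV23,CMY23}. Here it takes the form of a Sperner-type argument
on a product of simplices (compare~\cite{DPS02}).

\paragraph{The Instances.}
Let $\mathcal X$ be the set of all $x\in\RR_{\ge0}^{V\times[A]}$ with
$\sum_ax(v,a)=1$ for every $v$. This is a polytope of dimension $D_0$. Every policy
$\pi$ determines a vertex $e_\pi$ of it, with $e_\pi(v,\pi(v))=1$.

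The reward is $1$ at the nodes $(1,h)$ with $h\ge1$, and $0$ elsewhere, regardless
of the action. Let $\lambda:=1/(4S)$. In the MDP $M_x$, playing $a$ at $v$ leads to
state $1$ with probability $1/S+\lambda x(v,a)$, to state $2$ with probability
$1/S-\lambda x(v,a)$, and to each other state with probability $1/S$.

\begin{lemma}\label{lem:face}
If $\eps<1/(16S^2A)$ and $\pi$ is $\eps$-optimal in $M_x$, then $x(v,\pi(v))>0$ for
all $v\in V$.
\end{lemma}

\begin{proof}
For $h\ge1$, let $b_h$ be the optimal value at $(1,h)$ minus the optimal value at
$(2,h)$. For $v\in L_h\subseteq V$, we have
\[
  Q_{M_x}(v,a)=R(v)+C_h+\lambda b_{h+1}\,x(v,a),
\]
where $R(v)$ is the reward and $C_h$ is the average optimal value on $L_{h+1}$. Thus
$b_{H-1}=1$ and $|b_h-1|\le\lambda|b_{h+1}|$, so all $b_h$ lie in $[1/2,2]$.

Suppose that $x(v,\pi(v))=0$. Since $\max_ax(v,a)\ge1/A$, the gap of $\pi$ at $v$ is
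at least $\lambda/(2A)$. Every policy visits $v$ with probability at least $1/(2S)$.
By Fact~\ref{fact:mdp}(a), $\pi$ loses at least $\lambda/(4SA)=1/(16S^2A)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose that such an algorithm exists, and let $f_\pi(x)$ be the probability that it
outputs $\pi$ on $M_x$. The probability of doing so within a given number of episodes
is a polynomial in $x$, so $f_\pi$ is lower semicontinuous. These finitely many
functions sum to $1$, so they are all continuous.

Let $w_\pi(x):=(f_\pi(x)-\delta)^+$. A policy with $w_\pi(x)>0$ must belong to the
list of $M_x$, and in particular is $\eps$-optimal. Such a policy exists, because
some member of the list has probability at least $(1-\delta)/D_0>\delta$. We can
therefore define a continuous map $F:\mathcal X\to\mathcal X$ by
\[
  F(x):=\frac{\sum_\pi w_\pi(x)\,e_\pi}{\sum_\pi w_\pi(x)} .
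\]
By Lemma~\ref{lem:face}, $x(v,a)=0$ implies $F(x)(v,a)=0$. Thus $F$ maps every face
into itself, and its restriction to the boundary of $\mathcal X$ is homotopic to the
identity along straight segments. Hence $F$ attains every interior point. Otherwise,
projecting radially from a missed point would show that the boundary sphere is
contractible.

However, each $F(x)$ is a convex combination of at most $D_0$ vertices. So the image
of $F$ lies in finitely many affine subspaces of dimension less than $D_0$, and these
cannot cover the interior of $\mathcal X$.
\end{proof}

\section{Future Directions}

\paragraph{The Remaining Factor.}
We do not know whether strong list size $O(SAH)$, or even $O(SAH\log H)$, is
achievable with polynomially many episodes. Our analysis loses a factor $S$ at each
splice, and one would like to amortize this loss over the splices.

\paragraph{An Explicit Table.}
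A good table is essentially a pseudorandom set for read-once branching programs,
which is notoriously hard to construct in polynomial size. It would be interesting to
obtain the list size of Theorem~\ref{thm:strong} in uniform polynomial time while
executing only deterministic policies.

\paragraph{Regret.}
Theorem~\ref{thm:bandit} combines the optimal list size with regret growing as
$\sqrt T$. Is a similar combination possible for MDPs?

\appendix
\section{Proof of Lemma~\ref{lem:table}}\label{app:table}

Let $G:=\lceil2H(S+A)/\xi\rceil$, and index the columns of the table by the layers.
For $v\in L_h$, let $\pi^{\rho,j}(v)$ be the least $a$ with
\[
  \sum_{b\le a}\rho(b\mid v)\ge\omega_{j,h}/G .
\]
Let $\bar\rho$ be obtained by rounding these cumulative sums down to multiples of
$1/G$. Then $\bar\rho$ is $(A/G)$-close to $\rho$, and
$\pi^{\bar\rho,j}=\pi^{\rho,j}$. Let $\bar M$ be obtained by rounding the transition
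probabilities of $M$ down to multiples of $1/G$. This model is $(S/G)$-close to $M$.
The number of possible triples $(\bar M,\bar\rho,z)$ is at most
$Z:=N(G+1)^{NA(S+1)}$.

A trajectory visits at most one node per layer, and the entries of a random row are
independent. Hence the variables $d^{\pi^{\bar\rho,j}}_{\bar M}(z)\in[0,1]$, for
$j\in[\ell]$, are independent with mean $d^{\bar\rho}_{\bar M}(z)$. By Hoeffding's
inequality, their average falls more than $\xi/2$ below this mean with probability
at most $e^{-\ell\xi^2/2}$.

Take $\ell:=\lceil2\xi^{-2}\ln(Z/\delta')\rceil$. With probability at least
$1-\delta'$, no triple has such a deviation. In that case, Fact~\ref{fact:mdp}(b)
gives, for all $M$, $\rho$ and $z$,
\[
  \frac1\ell\sum_jd^{\pi^{\rho,j}}_M(z)
  \ge\frac1\ell\sum_jd^{\pi^{\bar\rho,j}}_{\bar M}(z)
  \ge d^{\bar\rho}_{\bar M}(z)-\frac\xi2
  \ge d^\rho_M(z)-\frac{H(S+A)}G-\frac\xi2
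  \ge d^\rho_M(z)-\xi ,
\]
so the table is good. \qed

\end{document}
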